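\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\sgn}{\epsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{definition}{Definition}
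\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{A Verlinde Formula for Distinguished Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier, Etingof, and Ostrik attach a finite braided tensor category to a quantum group at a root of unity and a distinguished nilpotent element $e$. For regular $e$ this is the semisimple Verlinde category. Otherwise its Cartan matrix has been known only for subregular $e$. We compute the Cartan matrix for every distinguished $e$, in all types, by a Verlinde formula in which the values of Weyl numerators at points of finite order are replaced by certain of their derivatives. It follows that the Cartan matrix is positive semidefinite, and that it is invertible only when $e$ is regular. We then express its rank, as well as the number of simple objects, in terms of Springer representations.
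\end{abstract}

\maketitle

\section{Introduction}

Given a simple Lie algebra $\g$ and a root of unity $q$, the tilting modules over the quantum group $U_{q}(\g)$ form a ribbon category $\cT$. Its quotient by the negligible morphisms is a semisimple category (see \cite{AP}), whose morphism spaces are counted by the Verlinde formula \cite{V}, a finite sum of values of Weyl numerators. In \cite{CEO}, Coulembier, Etingof, and Ostrik show that this quotient is one member of a family. For every distinguished nilpotent element $e$, they construct a quotient of $\cT$ whose abelian envelope $\cC=\cC(\g,e,l,q)$ is a finite tensor category. Here $l$ is the order of $q^{2}$, and the regular nilpotent element gives back the semisimple quotient.

The first numerical invariants of a finite tensor category are its number of simple objects and its Cartan matrix, with entries $\dim\Hom(P,P')$ for indecomposable projectives $P,P'$. The projectives of $\cC$ are the tilting modules in one cell, but the morphisms between them are taken modulo an ideal which is defined only by a maximality property. Ostrik and Utiralova determine the blocks of $\cC$ for subregular $e$ in \cite{OU}, where they point out how little is known for other $e$. The subregular categories of type $G_{2}$ are studied further in \cite{G2}. Already in that case the ideal matters, as one indecomposable projective has four independent endomorphisms in $\cT$ and only two in $\cC$.

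In this paper, we compute both invariants for every distinguished $e$. Let $A$ be the finite centralizer, in the adjoint group, of an $\mathfrak{sl}_{2}$-triple through $e$, and let $N_{P}$ be the character of $P$ multiplied by the Weyl denominator. In Theorem \ref{verlinde}, we prove for projectives $P,P'$ and any tilting module $V$ that
\begin{equation}\label{eq:verlinde}
\dim\Hom_{\cC}(V\otimes P,P')
=\frac{1}{|A|\,|\Lambda/X|}\sum_{s\in A}\gamma_{s}\sum_{y\in p^{-1}(s)}
\ch V(y)\,D_{s}N_{P}(y)\,\overline{D_{s}N_{P'}(y)}.
\end{equation}
Here $p$ is an isogeny of tori of degree $|\Lambda/X|$, essentially the $l$-th power map. The differential operator $D_{s}$ multiplies each weight by a Weyl dimension polynomial, and $\gamma_{s}$ is an explicit positive constant. For regular $e$ we have $A=1$, $D_{1}=1$, and $\gamma_{1}=1/|W|$, which gives the usual Verlinde formula. In general, the right side of (\ref{eq:verlinde}) depends only on the characters of the three modules, which are given by Soergel's formula.

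We deduce in Theorem \ref{counting} a closed formula for the rank of the Cartan matrix, in terms of the Springer representations attached to $e$ in the centralizers of the elements $s\in A$. The same formula, with the top homology of each Springer fiber replaced by its total homology, counts the simple objects. When $l$ is prime to the order of the Weyl group, both numbers are polynomials in $l$.

Our main input is Bezrukavnikov's description of the Kazhdan-Lusztig basis by coherent sheaves \cite{B2,B3}, part of which was conjectured by Ostrik in \cite{O2}. It allows us to read $\dim\Hom_{\cC}(P,P')$ from the restriction of a class in the equivariant $K$-theory of the nilpotent cone to the orbit of $e$. We compute this restriction by comparing the class with those induced from a Levi subgroup. The device of extracting multiplicities from the leading Taylor term of a character goes back to Joseph \cite{J} and to Borho, Brylinski, and MacPherson \cite{BBM}.

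We recall the categories $\cC$ in Section \ref{tilting} and the necessary $K$-theory in Section \ref{support}. In Section \ref{restriction} we relate the two, and we compute the contribution of the identity element of $A$. In Section \ref{localization} we reduce the contribution of any other element to this case by passing to its centralizer. The last two sections contain the main theorems.

\section{Tilting modules}
\label{tilting}

\subsection{Weyl numerators}

We work over $\C$, and all Grothendieck groups are complexified. Let $\Lambda$ be the weight lattice of $\g$, let $\rho$ be half the sum of the positive roots, and let $W$ be the Weyl group, with sign character $\sgn$. We normalize the inner product so that short roots satisfy $(\alpha,\alpha)=2$. For each root $\alpha$, let $l_{\alpha}$ be the order of $q^{(\alpha,\alpha)}$. The vectors $l_{\alpha}\alpha$ form a root system $\Phi$ with Weyl group $W$, isomorphic either to that of $\g$ or to its dual. Let $X=\Z\Phi\subset\Lambda$, and let $G$ be the adjoint group with root system $\Phi$. We write
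$$R=\C[X]\subset\widetilde{R}=\C[\Lambda],\qquad
p:\widetilde{H}=\Hom(\Lambda,\C^{*})\longrightarrow H=\Hom(X,\C^{*}).$$
Thus $H$ is a maximal torus of $G$, and both tori have the same Lie algebra $\h$. The antilinear involution $\overline{e^{\nu}}=e^{-\nu}$ of $\widetilde{R}$ is complex conjugation of functions on the compact torus. We put $\Alt=\sum_{u\in W}\sgn(u)\,u$ and $\Av=|W|^{-1}\sum_{u\in W}u$.

The affine Weyl group $W_{a}=W\ltimes X$ acts on $\Lambda\otimes\R$, and for $x\in W_{a}$ we write $x\nu=u_{x}(\nu+\mu_{x})$ with $u_{x}\in W$ and $\mu_{x}\in X$. The fundamental alcove is
$$C=\{\nu : 0<\langle\nu,\beta^{\vee}\rangle<1\text{ for all }\beta\in\Phi^{+}\}.$$
As in \cite{OU}, we assume throughout that $\rho\in C$. Let $W_{a}^{+}$ be the set of $w\in W_{a}$ for which $wC$ is dominant, and let $n_{x,w}$ be the antispherical Kazhdan-Lusztig polynomials of \cite{S1}. For $w\in W_{a}^{+}$ we define
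$$\varphi_{w}=\sum_{x\in W_{a}^{+}}\sgn(u_{x})\,n_{x,w}(1)\,e^{\mu_{x}}\in R.$$
These elements form a basis of $R$ which depends only on $\Phi$.

\begin{definition}
The \emph{Weyl numerator} of a tilting module $T$ is $N_{T}=\Alt(e^{\rho})\ch T\in\widetilde{R}$.
\end{definition}

Given a dominant weight $\lambda$, write $\lambda+\rho=w\nu$ with $\nu\in\overline{C}$ and with $w\in W_{a}$ as long as possible. Soergel's formula \cite{S1,S2} for the indecomposable tilting module $T(\lambda)$, on which the construction of $\cC$ already rests, takes the form
\begin{equation}\label{eq:soergel}
N_{T(\lambda)}=\Alt(e^{\nu}\varphi_{w})\,/\,|\mathrm{Stab}_{W_{a}}(\nu)|.
\end{equation}
We abbreviate $T_{w}=T(w\rho-\rho)$. For arbitrary $w\in W_{a}^{+}$ and $\nu\in\Lambda\cap\overline{C}$, the element $\Alt(e^{\nu}\varphi_{w})$ is the numerator of the translate of $T_{w}$ to the linkage class of $\nu-\rho$. This translate is a summand of the tensor product of $T_{w}$ with a tilting module.

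\subsection{Cells and tensor categories}

Let $\cN$ be the nilpotent cone of $G$. By Lusztig's bijection \cite{Lu}, the two-sided cell of $w$ determines an orbit $O_{w}\subset\cN$. With $w$ as in (\ref{eq:soergel}), we call $O_{w}$ the orbit of $T(\lambda)$. For a closed $G$-stable subset $Z\subset\cN$, the sums of indecomposables with orbit in $Z$ form a thick tensor ideal $\cT_{Z}$ (see \cite{O1,B3}).

Let $O$ be the orbit of a distinguished element $e\in\cN$, and put $\partial O=\Ob\setminus O$. We use the following properties of $\cC=\cC(\g,e,l,q)$, from \cite[Theorem 5.4.1]{CEO} and \cite[\S 2.3]{OU}. It is a finite tensor category with a monoidal functor $\cT\to\cC$ which kills $\cT_{\partial O}$. This functor takes the indecomposable tilting modules with orbit $O$ bijectively to the indecomposable projectives of $\cC$. In particular, we may represent projective objects by modules in $\cT_{\Ob}$.

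\section{The support filtration}
\label{support}

In this section, $G$ may be any adjoint semisimple group. Let $B$ be the Borel subgroup whose nilradical $\n$ is spanned by the positive root spaces, and let $\pi:G\times_{B}\n\to\cN$ be the Springer resolution. We identify
$$K^{G}(G\times_{B}\n)=K^{B}(\n)=K^{H}(\n)=R.$$

\begin{definition}
For a closed $G$-stable subset $Z\subset\cN$, let $R_{Z}\subset R$ be the image of $K^{G}(\pi^{-1}Z)=K^{H}(\n\cap Z)$.
\end{definition}

A graded module has a filtration by shifts of quotients by graded primes. Hence $R_{Z}$ is the ideal generated by the classes $[\cO_{Y}]$ of the irreducible closed $H$-stable subvarieties $Y\subset\n\cap Z$. Taking derived tensor products and duals on $\n$, we obtain
\begin{equation}\label{eq:products}
R_{Z}\,R_{Z'}\subset R_{Z\cap Z'},\qquad\overline{R_{Z}}=R_{Z}.
\end{equation}

We need the following results at the level of Grothendieck groups.\footnote{Conventions in the literature differ by the longest element of $W$ or by $\mu\mapsto-\mu$. Neither change affects the statement.}

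\begin{theorem}[Bezrukavnikov]\label{bez}\mbox{}
\begin{enumerate}
\item[(a)] The map $K^{G}(\pi^{-1}Z)\to R$ is injective, and the $\varphi_{w}$ with $O_{w}\subset Z$ form a basis of its image $R_{Z}$. In particular, $R_{Z}$ is $W$-stable.
\item[(b)] There is an isomorphism $K^{G}(\cN)\cong R^{W}$ under which $\pi_{*}=\Av$. The nonzero elements $\Av\varphi_{w}$ are, up to sign and without repetition, the classes of all the irreducible perverse coherent sheaves $IC(O',\mathcal{L})$, for $\mathcal{L}$ an irreducible equivariant vector bundle on an orbit $O'$. The sheaf corresponding to $w$ has $O'=O_{w}$.
\end{enumerate}
\end{theorem}

For part (b), see \cite{B1}, \cite[Theorem 1 and \S 3.2]{B2}, and \cite{B3}. Part (a) says that the classes $\pm\varphi_{w}$ of the irreducible exotic sheaves \cite{AB,B2} identify the cell filtration with the filtration by supports; see \cite[\S 11]{B4} and \cite[\S 6.2]{BM}. The sheaves $IC(O',\mathcal{L})$ with $O'\subset Z$ form a basis of $K^{G}(Z)$, so the theorem also identifies $K^{G}(Z)$ with $R_{Z}^{W}=\Av R_{Z}$.

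Recall that if a torus acts linearly on a vector space, then the class of an equivariant coherent sheaf vanishes at the identity of the torus to order at least the codimension of its support. For the structure sheaf of a subvariety, the Taylor term of that order is called the multidegree (see \cite{BBM} or \cite[\S 6.6]{CG}).

\begin{lemma}\label{order}
Every element of $R_{Z}^{W}$ vanishes at $1\in H$ to order at least $\dim\cN-\dim Z$.
\end{lemma}

\begin{proof}
It suffices to consider $\Av\varphi$ for $\varphi=e^{\mu}[\cO_{Y}]$ with $Y\subset\n\cap Z$. Replacing the ideal of $Y$ by its ideal of top degree forms does not change $\varphi$, and the support stays in the cone $\n\cap Z$. So $\varphi$ is the value at $z=1$ of a class $\varphi_{z}$ in $K^{G\times\C^{*}}(\pi^{-1}Z)$, where $\C^{*}$ acts on linear functions with weight $z$. Let $r$ be the rank of $G$. By the Koszul resolution of $\n\subset\Lie G$ and the Weyl character formula, the direct image of $\varphi_{z}$ on $\Lie G$ has class $(1-z)^{r}F$, where
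$$F=\sum_{u\in W}u\Bigl(\varphi_{z}\prod_{\beta\in\Phi^{+}}\frac{1-ze^{\beta}}{1-e^{\beta}}\Bigr)\in R[z^{\pm1}].$$
This direct image is supported on $Z$, so $F$ vanishes at the identity of $H\times\C^{*}$ to order at least $\dim G-\dim Z-r=\dim\cN-\dim Z$. Setting $z=1$ gives $F=|W|\Av\varphi$.
\end{proof}

\section{Restriction to a distinguished orbit}
\label{restriction}

\subsection{Induced classes}

Choose an $\mathfrak{sl}_{2}$-triple through a point $e\in O$ whose neutral element $h\in\h$ is dominant. Let $L$ be the centralizer of $h$, with roots $\Phi_{0}$, Weyl group $W_{0}$, and half sum of positive roots $\rho_{0}$. Let $\uu$ be the nilradical of the Lie algebra of the parabolic subgroup $LB$. Since $e$ is distinguished, the centralizer $A\subset L$ of the triple is finite and $e$ is even. Thus $\dim\cN-\dim O=|\Phi_{0}|$, and the map $G\times_{LB}\uu\to\Ob$ is an isomorphism over $O$ (see \cite{CM}).

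The centralizer of $e$ is an extension of $A$ by a unipotent group, so $K^{G}(O)$ is the space $\Cl(A)$ of class functions on $A$. Composing $\pi_{*}$ with restriction to $O$ gives a $W$-invariant map
$$\kappa:R_{\Ob}\longrightarrow\Cl(A).$$
It kills $R_{\partial O}$, and by Theorem \ref{bez} it induces an isomorphism of $R^{W}$-modules
\begin{equation}\label{eq:orbit}
R_{\Ob}^{W}\,/\,R_{\partial O}^{W}\cong\Cl(A),
\end{equation}
where $R^{W}$ acts on the right side by restricting class functions from $G$ to $A$.

The class of $\uu$ in $\n$ is the Euler class
$$\Delta=\prod_{\beta\in\Phi_{0}^{+}}(1-e^{-\beta})\in R_{\Ob}.$$
By the Weyl character formula, $f\mapsto\sum_{u\in W_{0}}u(f/\Delta)$ is the induction map from $R$ to the ring $R^{W_{0}}$ of class functions on $L$.

\begin{lemma}\label{induced}
For $f\in R$, the class function $\kappa(f\overline{\Delta})$ is the restriction to $A$ of $a=\sum_{u\in W_{0}}u(f/\Delta)$.
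\end{lemma}

\begin{proof}
The product $|\Delta|^{2}=\Delta\overline{\Delta}$ is $W_{0}$-invariant, and $\sum_{u\in W_{0}}u(1/\overline{\Delta})=1$. Hence $f\overline{\Delta}$ and $a\Delta$ have the same average $a|\Delta|^{2}/|W_{0}|$ over $W_{0}$. Now $a\Delta$ is the class of a virtual bundle on $G\times_{B}\uu$, pulled back from the virtual bundle on $G\times_{LB}\uu$ with fiber $a$. Pushing forward along the flag variety $LB/B$ recovers the latter bundle, whose fiber over $e$ is $a|_{A}$.
\end{proof}

\begin{lemma}\label{steinberg}
There is an element $w\in W_{a}^{+}$ with $\varphi_{w}=\pm e^{\mu}\,u\Delta$ for some $\mu\in X$ and $u\in W$.
\end{lemma}

\begin{proof}
Let $\nu=\rho_{0}+\eta$, where $\eta$ is a small generic real vector orthogonal to $\Phi_{0}$. Then $\nu$ is $W$-regular, and $\langle\nu,\beta^{\vee}\rangle$ is an integer only for $\beta\in\Phi_{0}$. So $x\mapsto u_{x}$ maps the stabilizer of $\nu$ in $W_{a}$ isomorphically onto $W_{0}$.

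Suppose that $\mu\in X$, that $\nu+\mu$ is $W$-regular, and that $|\nu+\mu|\leq|\nu|$. Since $X$ is discrete and $\eta$ is small, we have $|\rho_{0}+\mu|\leq|\rho_{0}|$. The projection of $\rho_{0}+\mu$ to the span of $\Phi_{0}$ is a regular integral weight for $\Phi_{0}$. Such a weight has length at least $|\rho_{0}|$, with equality only on $W_{0}\rho_{0}$. It follows that $\nu+\mu\in W_{0}\nu$.

Let $\nu^{+}\in W\nu$ be dominant, and write $\nu^{+}=w\nu_{0}$ with $\nu_{0}\in\overline{C}$ and $w$ as long as possible. The Kazhdan-Lusztig element $\sum n_{x,w}(1)\,x$ of $\sgn\otimes_{W}\C[W_{a}]$ is then right invariant under the stabilizer of $\nu_{0}$. So $n_{x,w}(1)$ equals $1$ if $x\nu_{0}=\nu^{+}$, and it vanishes if $x\nu_{0}$ is $W$-singular. It also vanishes unless $x\leq w$. Going down in the Bruhat order means reflecting an alcove in a wall separating it from $C$, and $0\in\overline{C}$, so $x\leq w$ implies $|x\nu_{0}|\leq|\nu|$. By the preceding paragraph, only the $x$ with $x\nu_{0}=\nu^{+}$ remain. Since $\nu_{0}+\mu_{x}=u_{x}^{-1}\nu^{+}$ for these $x$, we obtain
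$$e^{\nu_{0}}\varphi_{w}=\pm u\sum_{v\in W_{0}}\sgn(v)\,e^{v\nu}=\pm u(e^{\nu}\Delta)$$
for some $u\in W$, using the Weyl denominator formula for $L$.
\end{proof}

\subsection{Morphisms to the unit}

For $f\in\widetilde{R}$, let $[f]_{X}\in R$ be the sum of the terms of $f$ whose weights lie in $X$. For a tilting module $T$, we put
$$\Theta(T)=|W|^{-1}\bigl[\,|\Alt(e^{\rho})|^{2}\ch T\,\bigr]_{X}=\Av\,[e^{-\rho}N_{T}]_{X}.$$
Given two tilting modules $P$ and $P'$, we then have
\begin{equation}\label{eq:theta}
\Theta(P'^{*}\otimes P)=|W|^{-1}\bigl[N_{P}\,\overline{N_{P'}}\,\bigr]_{X}.
\end{equation}

\begin{proposition}\label{unit}
If $T\in\cT_{\Ob}$, then $\Theta(T)\in R_{\Ob}$, and
$$\dim\Hom_{\cC}(T,\one)=\frac{1}{|A|}\sum_{s\in A}\kappa\bigl(\Theta(T)\bigr)(s).$$
\end{proposition}

\begin{proof}
Since $\rho$ lies in the interior of the fundamental domain $\overline{C}$, formula (\ref{eq:soergel}) gives $\Theta(T_{w})=\Av\varphi_{w}$, and $\Theta$ kills every other indecomposable. By Theorem \ref{bez}(b), if $T$ is indecomposable with orbit $O$ and $\Theta(T)\neq0$, then $\kappa(\Theta(T))$ is an irreducible character of $A$ up to sign, and distinct modules give distinct characters. All other indecomposables in $\cT_{\Ob}$ are killed by $\kappa\circ\Theta$.

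For a nonzero projective $P$, the evaluation map $P^{*}\otimes P\to\one$ is nonzero in $\cC$, so it is nonzero on some indecomposable tilting summand $P_{\one}$. This summand is the projective cover of $\one$. The constant term of $\Theta(P_{\one})$ is the multiplicity of the trivial Weyl character in $\ch P_{\one}$, which is $\dim\Hom_{\cT}(P_{\one},\one)>0$. Hence $\omega=\kappa(\Theta(P_{\one}))$ is an irreducible character up to sign. Since $\dim\Hom_{\cC}(T,\one)$ is the multiplicity of $P_{\one}$ as a summand of $T$, it equals the inner product of $\kappa(\Theta(T))$ with $\omega$.

It remains to show that $\omega=1$. Let $P=T_{w}$ with $w$ as in Lemma \ref{steinberg}, which lies in $\cT_{\Ob}$ by Theorem \ref{bez}(a). The cosets $u\rho+X$ are distinct, so (\ref{eq:theta}) gives $\Theta(P^{*}\otimes P)=\Av|\Delta|^{2}$. By Lemma \ref{induced}, its image under $\kappa$ is the constant function $|W_{0}|$. In particular $P\notin\cT_{\partial O}$, and so
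$$0<\dim\End_{\cC}(P)=|W_{0}|\,\langle1,\omega\rangle_{A}.$$
This forces $\omega=1$.
\end{proof}

\subsection{Expansion at the identity}

Here $G$ may again be any adjoint semisimple group, with a distinguished orbit $O$. Let $b=|\Phi_{0}^{+}|$, let $\varpi=\prod_{\beta\in\Phi_{0}^{+}}\beta$, and let $\sigma$ be the span of the polynomials $u\varpi$ on $\h$ for $u\in W$. We define a homogeneous differential operator of order $b$ by
\begin{equation}\label{eq:D}
D\,e^{\nu}=\Bigl(\,\prod_{\beta\in\Phi_{0}^{+}}\frac{\langle\nu,\beta^{\vee}\rangle}{\langle\rho_{0},\beta^{\vee}\rangle}\Bigr)\,e^{\nu}.
\end{equation}
Applying $D$ to the Weyl denominator of $L$, whose leading term is $\varpi$, we find that $D\varpi=|W_{0}|$. Let $\widehat{R}$ be the completion of $R$ at $1\in H$, and put $\widehat{R}_{Z}=\widehat{R}R_{Z}$.

\begin{proposition}\label{identity}\mbox{}
\begin{enumerate}
\item[(a)] If $O\not\subset Z$, then $Df(1)=0$ for all $f\in\widehat{R}_{Z}$.
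\item[(b)] The $W$-module $\sigma$ is irreducible. Every $f\in\widehat{R}_{\Ob}$ vanishes to order at least $b$, and taking the term $f_{b}$ of degree $b$ gives a surjection $\widehat{R}_{\Ob}/\widehat{R}_{\partial O}\to\sigma$.
\item[(c)] If $f,g\in\widehat{R}_{\Ob}$, then $\Av(f\bar{g})\equiv c\,\Av|\Delta|^{2}$ modulo $\widehat{R}_{\partial O}$, where
$$c=\frac{\dim\sigma}{|W|\,|W_{0}|^{2}}\sum_{u\in W}D(uf)(1)\,\overline{D(ug)(1)}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $f\in R_{Z}$, then $f\overline{\Delta}\in R_{\partial O}$ by (\ref{eq:products}). The function $a$ of Lemma \ref{induced} therefore vanishes on $A$. By the Weyl dimension formula, $a(1)=D(e^{\rho_{0}}f)(1)$. So this last expression vanishes on $R_{Z}$, and by continuity on $\widehat{R}_{Z}$. The claim follows because $e^{\rho_{0}}$ is a unit of $\widehat{R}$.

(b) For any nilpotent orbit $O'$, the variety $\n\cap O'$ has pure dimension $\frac{1}{2}\dim O'$, and the multidegrees of the closures of its components span an irreducible $W$-module (see \cite{J,Ho,CG}). So a subvariety $Y\subset\n\cap\Ob$ has codimension at least $b$ in $\n$, with equality only if it is the closure of a component of $\n\cap O$. One such subvariety is $\uu$, with multidegree $\varpi$. Hence the irreducible module in question is $\sigma$.

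(c) No element of $A$ other than $1$ is conjugate to $1$. The completion of (\ref{eq:orbit}) at the identity is thus one-dimensional, and by Lemma \ref{induced} it is spanned by $\Av|\Delta|^{2}$. So the congruence holds for some constant $c$. By Lemma \ref{order}, the invariant elements of $\widehat{R}_{\partial O}$ vanish to order greater than $2b$, and comparing terms of degree $2b$ gives
$$\Av(f_{b}\,\overline{g_{b}})=c\,\Av(\varpi\,\overline{\varpi}).$$
Let $(\,,)$ be the $W$-invariant Hermitian inner product on polynomials of degree $b$ in which one polynomial acts on the other as a differential operator. The left side above is a $W$-invariant sesquilinear expression in $f_{b},g_{b}\in\sigma$, so Schur's Lemma gives $c=(f_{b},g_{b})/(\varpi,\varpi)$. On the other hand, $D$ is a multiple of the operator corresponding to $\varpi$, so $Df(1)=|W_{0}|\,(f_{b},\varpi)/(\varpi,\varpi)$. The stated value of $c$ now follows from the orthogonality relation
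\[
\sum_{u\in W}(uf_{b},\varpi)\,\overline{(ug_{b},\varpi)}=\frac{|W|}{\dim\sigma}\,(f_{b},g_{b})\,(\varpi,\varpi).\qedhere
\]
\end{proof}

\section{Localization}
\label{localization}

\subsection{Centralizers}

For $t\in H$, let $G_{t}$ be the identity component of the centralizer of $t$, with roots $\Phi_{t}$ and Weyl group $W_{t}$. Let $\Sigma\subset H$ be the finite set of elements which are conjugate in $L$ to an element of $A$. For $s\in\Sigma$, the Lie algebra of $G_{s}$ contains an $L$-conjugate of our $\mathfrak{sl}_{2}$-triple. We let $O_{s}\subset O$ be the nilpotent $G_{s}$-orbit with neutral element $h$.

\begin{definition}
A \emph{label} is a pair $(t,O')$, where $t\in H$ and $O'$ is a $G_{t}$-orbit in $O\cap\Lie G_{t}$.
\end{definition}

No nontrivial torus centralizes a point of $O$. So for any label, the group $G_{t}$ is semisimple and $O'$ is distinguished. At $e'\in O'$, the $t$-invariant part of the tangent space $[\Lie G,e']$ to $O$ is $[\Lie G_{t},e']$. Hence each $G_{t}$-orbit is open, and therefore also closed, in $O\cap\Lie G_{t}$. In other words, $\partial O'\subset\partial O$.

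For $s\in\Sigma$, let $W_{s,0}=W_{s}\cap W_{0}$, which is the Weyl group of $\Phi_{s}\cap\Phi_{0}$. Let $W_{0}(s)$ be the stabilizer of $s$ in $W_{0}$, and put $m_{s}=|W_{0}(s)|/|W_{s,0}|$.

\begin{lemma}\label{labels}
The set $\Sigma/W_{0}$ is in bijection with the conjugacy classes of $A$, and also, by $s\mapsto(s,O_{s})$, with the $W$-orbits of labels. The stabilizer of $(s,O_{s})$ is $W_{0}(s)W_{s}$, of order $m_{s}|W_{s}|$.
\end{lemma}

\begin{proof}
We use the theorem of Malcev that in a semisimple group, two $\mathfrak{sl}_{2}$-triples with the same neutral element are conjugate under its centralizer (see \cite[\S 3.4]{CM}). Suppose that $s,s'\in A$ satisfy $s'=gsg^{-1}$ with $g\in L$. Our triple and its image under $g$ are both fixed by $s'$. Applying Malcev's theorem in the centralizer of $s'$, we may adjust $g$ to lie in $A$. This gives the first bijection.

Given a label $(t,O')$, choose a triple for $O'$ with neutral element in $\h$. After applying an element of $W$, we may assume that this neutral element is $h$. The triple is then $L$-conjugate to ours, so $t\in\Sigma$ and $O'=O_{t}$. Finally, $u\in W$ takes $(s,O_{s})$ to $(s',O_{s'})$ precisely when $us=s'$ and $uh\in W_{s'}h$. This means that $u\in W_{s'}v$ for some $v\in W_{0}$ with $vs=s'$, which proves the remaining claims.
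\end{proof}

From now on we regard class functions on $A$ as $W_{0}$-invariant functions on $\Sigma$. In sums over $A$, each element is replaced by a representative in $\Sigma$.

\begin{definition}
For $s\in\Sigma$, let $D_{s}$ be the operator (\ref{eq:D}) and $\Delta_{s}$ the Euler class, both formed with $\Phi_{s}\cap\Phi_{0}$ in place of $\Phi_{0}$. Let $\sigma_{s}$ be the $W_{s}$-module generated by the product of the positive roots of $\Phi_{s}\cap\Phi_{0}$. We put
$$\delta_{s}=\prod_{\beta\in\Phi_{0}\setminus\Phi_{s}}\bigl(1-e^{\beta}(s)\bigr)>0,\qquad
\gamma_{s}=\frac{\dim\sigma_{s}}{|W_{s}|\,|W_{s,0}|\,\delta_{s}}.$$
\end{definition}

\subsection{The cell module}

Consider the $W$-equivariant $R$-module $M=R_{\Ob}/R_{\partial O}$. For a label $(t,O')$, the quotient of $G_{t}$ by its finite center takes $t$ to $1$. It identifies the completion of $R$ at $t$ with the ring $\widehat{R}$ for the adjoint group of $G_{t}$, which we denote by $\widehat{R}^{t}$. This identification respects differential operators, the action of $W_{t}$, and conjugation, so Proposition \ref{identity} applies to $\widehat{R}^{t}$ and $O'$.

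\begin{lemma}\label{decomposition}
The module $M$ is the direct sum, over all labels, of the modules
$$M_{t,O'}=\widehat{R}^{t}_{\overline{O'}}\,/\,\widehat{R}^{t}_{\partial O'},$$
and $W$ permutes the summands as it does the labels. For $s\in\Sigma$, the functional $\varphi\mapsto D_{s}\varphi(s)$ is well defined on $M$, and it kills every summand other than $M_{s,O_{s}}$. Furthermore,
\begin{equation}\label{eq:multiplicative}
D_{s}(a\varphi)(y)=a(y)\,D_{s}\varphi(s)
\qquad\text{for $a\in\widetilde{R}$, $\varphi\in R_{\Ob}$, and $y\in p^{-1}(s)$}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in H$, and let $Y\subset\n\cap Z$ be irreducible, closed, and $H$-stable. If $Y$ is not contained in the fixed space $\n^{t}$, then some root coordinate $x_{\beta}$ with $e^{\beta}(t)\neq1$ is nonzero on $Y$. In that case $(1-e^{-\beta})[\cO_{Y}]=[\cO_{Y}/x_{\beta}\cO_{Y}]$ has smaller support. By induction on dimension, $R_{Z}$ is generated near $t$ by the classes of subvarieties of $\n^{t}\cap Z$. The classes of such a subvariety in $\n$ and in $\n^{t}$ differ by a factor which is invertible at $t$.

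So $M$ is supported at the finitely many $t$ which occur in labels, and it is the direct sum of its completions at these points. At such a point, the completion of $R_{Z}$ is $\widehat{R}^{t}_{Z\cap\Lie G_{t}}$. Since $\partial O'\subset\partial O$ for each label, Theorem \ref{bez}(a) for the adjoint group of $G_{t}$ splits the completion of $M$ at $t$ into the $M_{t,O'}$. The ideals of $\widehat{R}^{t}$ involved are $W_{t}$-stable, so they do not depend on the choice of positive roots for $G_{t}$. This gives the compatibility with $W$.

The statement about the functional is Proposition \ref{identity}(a). For (\ref{eq:multiplicative}), we regard the germ of $a$ at $y$ as an element of $\widehat{R}^{s}$. The germ of $\varphi$ is a sum $f+f'$ with $f\in\widehat{R}^{s}_{\overline{O_{s}}}$ and $f'\in\widehat{R}^{s}_{Z}$ for some $Z\not\supset O_{s}$. Both sides vanish for $f'$ by Proposition \ref{identity}(a). They agree for $f$ because $f$ vanishes to order at least the order of $D_{s}$.
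\end{proof}

\begin{proposition}\label{pairing}
For $\varphi,\psi\in R_{\Ob}$ and $s\in\Sigma$, we have
\begin{equation}\label{eq:pairing}
\kappa(\varphi\bar{\psi})(s)=\gamma_{s}\sum_{u\in W}D_{s}(u\varphi)(s)\,\overline{D_{s}(u\psi)(s)}.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are $W$-invariant sesquilinear forms on $M$, and both depend only on the $W_{0}$-orbit of $s$. Distinct summands of $M$ are orthogonal for the right side by Lemma \ref{decomposition}. They are also orthogonal for the left side. This is clear for summands at distinct points. For distinct labels $(t,O')$ and $(t,O'')$, it follows from (\ref{eq:products}) for $G_{t}$, because $\overline{O'}\cap\overline{O''}\subset\partial O$.

By Lemma \ref{labels}, we may therefore assume that $\varphi$ and $\psi$ lie in $M_{t,O_{t}}$ for some $t\in\Sigma$. Let $\xi\in M_{t,O_{t}}$ be the class of the germ of $|\Delta_{t}|^{2}$. Since $\kappa$ is $W_{t}$-invariant, Proposition \ref{identity}(c) gives $\kappa(\varphi\bar{\psi})=c\,\kappa(\xi)$, where
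$$c=\frac{\dim\sigma_{t}}{|W_{t}|\,|W_{t,0}|^{2}}\,E,\qquad
E=\sum_{u\in W_{t}}D_{t}(u\varphi)(t)\,\overline{D_{t}(u\psi)(t)}.$$
The ratio $|\Delta|^{2}/|\Delta_{t}|^{2}$ takes the value $\delta_{t}$ at $t$. Choose $f\in R$ which agrees to high order with the inverse of this ratio at $t$, and which vanishes to high order at the other points of $W\Sigma$. Then $f|\Delta|^{2}$ represents $\xi$, and Lemma \ref{induced} gives
$$\kappa(\xi)(s)=\sum_{u\in W_{0}}f(us)=
\begin{cases}
|W_{0}(t)|/\delta_{t}&\text{if $s\in W_{0}t$},\\
0&\text{otherwise}.
\end{cases}$$

If $s\notin W_{0}t$, then the right side of (\ref{eq:pairing}) vanishes as well, by Lemmas \ref{labels} and \ref{decomposition}. Otherwise we may take $s=t$, and the left side is $c\,|W_{0}(t)|/\delta_{t}=\gamma_{t}m_{t}E$. On the right side, only the $u$ in the stabilizer $W_{0}(t)W_{t}$ contribute. The group $W_{0}(t)$ preserves $D_{t}$ up to sign, so each of the $m_{t}$ cosets of $W_{t}$ contributes $\gamma_{t}E$.
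\end{proof}

\section{The Verlinde formula}

We now return to the category $\cC$. Choose representatives $\nu$ for the cosets in $\Lambda/X$, so that each $N\in\widetilde{R}$ can be written uniquely as $N=\sum_{\nu}e^{\nu}N_{\nu}$ with $N_{\nu}\in R$. If $N$ is the numerator of a module in $\cT_{\Ob}$, then every $N_{\nu}$ lies in $R_{\Ob}$, by (\ref{eq:soergel}) and Theorem \ref{bez}(a). It follows from (\ref{eq:multiplicative}) that
\begin{equation}\label{eq:fourier}
D_{s}N(y)=\sum_{\nu}e^{\nu}(y)\,D_{s}N_{\nu}(s)\qquad\text{for $y\in p^{-1}(s)$}.
\end{equation}

\begin{theorem}\label{verlinde}
Let $e$ be any distinguished nilpotent element. If $P,P'\in\cT_{\Ob}$ represent projective objects of $\cC(\g,e,l,q)$, and $V$ is a tilting module, then
$$\dim\Hom_{\cC}(V\otimes P,P')
=\frac{1}{|A|\,|\Lambda/X|}\sum_{s\in A}\gamma_{s}\sum_{y\in p^{-1}(s)}
\ch V(y)\,D_{s}N_{P}(y)\,\overline{D_{s}N_{P'}(y)}.$$
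In particular, the Cartan matrix of $\cC$ is symmetric and positive semidefinite.
\end{theorem}

\begin{proof}
We have $N_{V\otimes P}=(\ch V)N_{P}$, so by (\ref{eq:multiplicative}) it suffices to treat $V=\one$. Put $N=N_{P}$ and $N'=N_{P'}$. By (\ref{eq:theta}), we have $\Theta(P'^{*}\otimes P)=|W|^{-1}\sum_{\nu}N_{\nu}\overline{N'_{\nu}}$. Proposition \ref{pairing} then gives
$$\kappa\bigl(\Theta(P'^{*}\otimes P)\bigr)(s)
=\frac{\gamma_{s}}{|W|}\sum_{u\in W}\sum_{\nu}D_{s}(uN_{\nu})(s)\,\overline{D_{s}(uN'_{\nu})(s)}.$$
For fixed $u$, the $uN_{\nu}$ are the components of $uN=\sgn(u)N$ with respect to the representatives $u\nu$, and likewise for $N'$. The functions $e^{u\nu}$ are orthonormal on the fiber $p^{-1}(s)$, which has $|\Lambda/X|$ points. So by (\ref{eq:fourier}), the inner sum equals
$$\frac{1}{|\Lambda/X|}\sum_{y\in p^{-1}(s)}D_{s}N(y)\,\overline{D_{s}N'(y)}$$
for every $u$. Since $\Hom_{\cC}(P,P')\cong\Hom_{\cC}(P'^{*}\otimes P,\one)$, averaging over $A$ and applying Proposition \ref{unit} completes the proof.
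\end{proof}

The formula simplifies on a regular linkage class. If $\nu\in\Lambda\cap C$, then the components of $\Alt(e^{\nu}\varphi_{w})$ are the $\pm u\varphi_{w}$. So for $w,w'$ with orbit $O$, the entry of the Cartan matrix for $T(w\nu-\rho)$ and $T(w'\nu-\rho)$ is
\begin{equation}\label{eq:regular}
\frac{1}{|A|}\sum_{s\in A}\gamma_{s}\sum_{u\in W}D_{s}(u\varphi_{w})(s)\,\overline{D_{s}(u\varphi_{w'})(s)}.
\end{equation}
This matrix depends only on the type of $\Phi$ and on $e$.

\begin{example}
Let $e$ be subregular in type $G_{2}$, so that $A=S_{3}$ and $\Phi_{0}$ is a pair of short roots. For $s$ of order $1$, $2$, $3$, the group $G_{s}$ has type $G_{2}$, $A_{1}\times A_{1}$, $A_{2}$, and $\gamma_{s}$ is $\frac{1}{12}$, $\frac{1}{16}$, $\frac{1}{18}$ respectively. For the affine simple reflection $w$, we have $\varphi_{w}=1-e^{-\theta}$, where $\theta$ is the highest short root of $\Phi$. With $w'=w$, the sums over $W$ in (\ref{eq:regular}) are $24$, $32$, $36$. Each $s$ thus contributes $2$, and $\dim\End_{\cC}(T_{w})=2$, as found in \cite{OU}.
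\end{example}

\section{Simple objects}

Let $\cB_{e}=\pi^{-1}(e)$ be the Springer fiber. By Theorem \ref{bez}(a), we have $M\cong K^{G}(\pi^{-1}O)=K^{A}(\cB_{e})$. The summand of this module at $1\in H$ is $K(\cB_{e})^{A}$. As a $W$-module it is isomorphic to $H_{*}(\cB_{e},\C)^{A}$ with its Springer action, normalized so that $H_{0}$ is trivial. This is the specialization to the affine Weyl group of the construction of standard modules in \cite{KL} and \cite[Chapters 7 and 8]{CG}, and it uses the fact that the homology of $\cB_{e}$ is algebraic \cite{DLP}.

Applying this to $G_{s}$, we see that $M_{s,O_{s}}$ is the $W_{s}$-module $\tau_{s}$ of invariants of the component group in the total homology of the Springer fiber of $O_{s}$. Its top degree part is $\sigma_{s}$. For any $W_{s}$-module $U$, we define
$$d_{s}(U)=\frac{1}{m_{s}|W_{s}|}\sum_{u\in W_{s}}\sgn(u)\,\tr(u,U)\,F_{s}(u),$$
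where $F_{s}(u)$ is the number of fixed points of $u$ on $p^{-1}(s)$.

\begin{theorem}\label{counting}
Let $s$ run over the conjugacy classes of $A$. The category $\cC(\g,e,l,q)$ has $\sum_{s}d_{s}(\tau_{s})$ simple objects, and its Cartan matrix has rank $\sum_{s}d_{s}(\sigma_{s})$. The Cartan matrix is invertible if and only if $e$ is regular. If $l$ is prime to $|W|$, then
$$F_{s}(u)=|\Lambda/Q|\;l^{\dim\h^{u}},$$
where $Q$ is the root lattice of $\g$, so both numbers are polynomials in $l$.
\end{theorem}

\begin{proof}
The numerators of the modules in $\cT_{Z}$ span the space $\Alt(\widetilde{R}R_{Z})$ of anti-invariants in $\widetilde{R}R_{Z}$. Indeed, they lie in this space by (\ref{eq:soergel}). Conversely, since $R_{Z}$ is a $W$-stable ideal, the space is spanned by the $\Alt(e^{\nu}\varphi_{w})$ with $\nu\in\Lambda\cap\overline{C}$ and $O_{w}\subset Z$, which are numerators of translates of the $T_{w}$. As $\widetilde{R}$ is free over $R$, the Grothendieck group of projectives in $\cC$ is therefore the space of anti-invariants in $\widetilde{R}\otimes_{R}M$. Its dimension is the number of simple objects.

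The isogeny $p$ is \'etale, so by Lemma \ref{decomposition} the module $\widetilde{R}\otimes_{R}M$ has one summand $M_{t,O'}$ for each label $(t,O')$ and each $y\in p^{-1}(t)$. Since $\Lambda$ is the full weight lattice, the stabilizer of $y$ in $W$ is generated by the reflections in the roots $\alpha$ with $e^{\alpha}(y)=1$, by Steinberg's theorem. It is thus contained in $W_{t}$, and it fixes $O'$. By Lemma \ref{labels}, there are $|W|/(m_{s}|W_{s}|)$ labels in the orbit of $(s,O_{s})$. So the trace of the projection $|W|^{-1}\Alt$ on $\widetilde{R}\otimes_{R}M$ is $\sum_{s}d_{s}(\tau_{s})$.

Let $M'\subset M$ be the common kernel of the functionals $\varphi\mapsto D_{s}(u\varphi)(s)$ for $s\in\Sigma$ and $u\in W$. By Lemma \ref{decomposition}, it is a $W$-stable submodule, and it is the direct sum of its intersections with the $M_{t,O'}$. By Proposition \ref{identity}(b), the summand of $M/M'$ at $(s,O_{s})$ is $\sigma_{s}$, because the functionals $D_{s}\circ u$ for $u\in W_{s}$ span the dual of this irreducible module.

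By Theorem \ref{verlinde}, an anti-invariant $N$ lies in the radical of the Cartan form precisely when all the $D_{s}N(y)$ vanish. By (\ref{eq:fourier}) and anti-invariance, this means that all the components $N_{\nu}$ lie in $M'$. The rank of the Cartan matrix is therefore the dimension of the anti-invariants in $\widetilde{R}\otimes_{R}(M/M')$, and the same trace computation gives $\sum_{s}d_{s}(\sigma_{s})$.

Each $m_{s}d_{s}(U)$ is a multiplicity of the sign character, and so is nonnegative. If $e$ is not regular, then $\tau_{1}$ contains the trivial module $H_{0}$ in addition to $\sigma_{1}$. Its contribution is the multiplicity of $\sgn$ in $\C[\Lambda/X]$, which is the number of weights in $C$. This is positive because $\rho\in C$. If $e$ is regular, then $A=1$ and $\tau_{1}=\sigma_{1}$.

Finally, suppose that $l$ is prime to $|W|$. Then $X=lQ$, and $p$ is the $l$-th power map of $\widetilde{H}$ followed by the quotient by the center of the simply connected group. Each of the $|\Lambda/Q|$ lifts of $s$ under this quotient is fixed by $W_{s}$. For $u\in W_{s}$, the component group of the fixed subgroup $\widetilde{H}^{u}$ is killed by the order of $u$. So the $l$-th power map on $\widetilde{H}^{u}$ is onto, with kernel of order $l^{\dim\h^{u}}$. This gives the value of $F_{s}(u)$.
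\end{proof}

\begin{example}
For the subregular orbit in type $G_{2}$ and $l$ prime to $6$, the module $\tau_{1}$ is the sum of the trivial and reflection representations, and the other $\tau_{s}$ are trivial. The number of simple objects is
$$\frac{(l-1)(l-5)}{12}+\frac{l^{2}-1}{6}+\frac{(l-1)^{2}}{4}+\frac{(l-1)(l-2)}{6}=\frac{(l-1)(4l-5)}{6},$$
and omitting the first term gives the rank of the Cartan matrix. For $l=7$ we find $23$ simple objects and rank $22$. This agrees with \cite[Theorem 1.3]{OU}, which gives $15$ semisimple blocks and one block of type $\widetilde{E}_{7}$.
\end{example}

\begin{example}
The radical of the form (\ref{eq:regular}) is $M'$, so the Cartan matrix of a regular linkage class has rank $\sum_{s}|W|\dim\sigma_{s}/(m_{s}|W_{s}|)$. For the orbit $F_{4}(a_{3})$ we have $A=S_{4}$, and all $m_{s}$ equal $1$. The five orbits $O_{s}$ are (see \cite{So2})
$$F_{4}(a_{3}),\quad C_{3}(a_{1})+A_{1},\quad B_{4}(a_{2}),\quad A_{2}+\widetilde{A}_{2},\quad A_{3}+\widetilde{A}_{1}.$$
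The indices $|W|/|W_{s}|$ are $1,12,3,32,24$, and the dimensions of the $\sigma_{s}$ are $12,3,6,1,1$. The rank is therefore $122$.
\end{example}

\begin{remark}
On a single regular linkage class, counting simple objects amounts to computing $\dim M$, the size of a canonical cell, whose relation to Springer fibers is due to Lusztig \cite{Lu} and Bezrukavnikov. Pairings between Springer representations and the permutation representation on $Q/lQ$ were studied by Sommers in \cite{So1}. Analogues of the Verlinde formula outside the semisimple case have been given by Lachowska \cite{La} for small quantum groups, and by Gainutdinov and Runkel \cite{GR} for factorizable finite ribbon categories. Theorem \ref{verlinde} makes no use of the braiding, which need not be non-degenerate: for the category of type $G_{2}$ with $l=7$ above, the M\"uger center is the category of representations of $S_{3}$ \cite{OU}.
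\end{remark}

\end{document}
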